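# A short proof of the Dubickas–Sha theorem on polynomials with multiplicatively dependent roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that an irreducible polynomial $a_nX^n+\dots+a_0\in\mathbb Z[X]$ of degree $n\ge2$ has multiplicatively dependent roots. We show that $a_na_1^2/a_0$ and $a_0a_{n-1}^2/a_n$ are integers, bounded by a constant times the square of the height. This gives a one-page proof of the upper bound of Dubickas and Sha for the number of such polynomials, in the logarithm-free form that they conjectured. We also reprove all of their asymptotic formulas, with the same or smaller error terms.

## 1. Introduction

Let $f=a_nX^n+\dots+a_0\in\mathbb Z[X]$ with $a_n\ne0$, and let $\operatorname{ht}f=\max|a_i|$ be its height. Call $f$ *dependent* if its distinct nonzero roots satisfy a relation $\prod\alpha_i^{k_i}=1$ with integers $k_i$ not all zero. Irreducibility is over $\mathbb Q$.

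We treat two families together: the *monic family* ($e=0$) and the *general family* of all integer polynomials ($e=1$). Fix $n\ge2$ and put
$$d=n-1+e,$$
so that a polynomial of degree $n$ has $d+1$ free coefficients.

For an integer $H\ge3$, let $D_n$ be the number of dependent polynomials in the family with degree $n$ and height at most $H$. Write $D_n=I_n+R_n$, where $I_n$ counts the irreducible ones and $R_n$ the reducible ones. Implied constants depend only on $n$.

Let $V_d$ be the volume of
$$P_d=\{x\in[-1,1]^d:|x_1+\dots+x_d|\le1\},$$
so that $V_1=2$ and $V_2=3$. Put
$$E=\begin{cases}H^{1/2}&\text{for monic quadratics},\\ H\log H\log\log H&\text{for monic cubics},\\ H^{d-1}\log H&\text{otherwise}.\end{cases}$$

**Theorem 1.** *In both families the following hold.*

*(a) For every $n\ge2$, we have $I_n\asymp H^d$ and $D_n\asymp H^d$.*

*(b) If $n$ is an odd prime, then $I_n=2^{d+1}H^d+O(H^{d-1})$. Also $I_2=3\cdot2^dH^d+O(E)$.*

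*(c) For every $n\ge2$, we have $R_n=2V_dH^d+O(E)$.*

Adding (b) and (c) gives $D_2=10H+O(H^{1/2})$ in the monic family and $D_2=18H^2+O(H\log H)$ in the general family. For odd primes $n$ it gives $D_n=(2^{d+1}+2V_d)H^d+O(E)$.

### Previous results

Dubickas and Sha [5] proved
$$H^d\ll I_n\le D_n\ll H^d(\log H)^{2n^2-n-1}.$$
They bound the exponents in a relation by a theorem of Loxton and van der Poorten. They then count the zeros of the discriminant of an auxiliary polynomial whose degree grows like a power of $\log H$.

They removed the logarithm for prime $n$ and, by a separate analysis, for $n=4$. They conjectured (a) in general. They also proved (b) and (c), except that their error term in (c) has a larger power of $\log H$ in two cases: the power $3$ for general cubics, and the power $2n^2-5n+2$ when $n>5$ and $n-1$ is composite.

The monic upper bound in (a) can now be deduced from Bhargava's proof of van der Waerden's conjecture [2]. This says that only $O(H^{n-1})$ monic polynomials have Galois group other than $S_n$. The non-monic analogue is stated in the introduction of [2]. The deduction uses the fact that, for $n\ge4$, a dependent polynomial with group $S_n$ has $a_0=\pm a_n$ (see §5). Bhargava's proof uses Fourier equidistribution, sieving and bounds for the number of number fields.

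### What is new

Theorem 1 contains all six theorems of [5] (Theorems 1.2–1.4 and 1.6–1.8) and both of its conjectures. The main contribution is the proof, and in particular Lemma 2, which I have not found in the literature. It reduces the upper bound to the convergence of $\sum b^{-2}c^{-3/2}$.

This argument needs no bound on the exponents, no auxiliary polynomial and no separate quartic case. The only property of the Galois group that it uses is transitivity.

Section 2 proves (a) for $n\ge3$. Sections 3 and 4 prove (b) and (c), which include the upper bound for $n=2$. These two sections shorten the case analysis of [5] and quote none of its lemmas. Section 5 is an optional complement giving an asymptotic formula in every degree.

### Standard facts

The Mahler measure $M(f)=|a_n|\prod\max(1,|\alpha_i|)$ is multiplicative and satisfies
$$2^{-n}\operatorname{ht}f\le M(f)\le\sqrt{n+1}\,\operatorname{ht}f.$$
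Hence $\operatorname{ht}g\cdot\operatorname{ht}h\ll\operatorname{ht}(gh)$ in bounded degree.

Gauss's lemma says that, for a non-archimedean absolute value, the largest absolute value of a coefficient is multiplicative. In particular, factors of $f$ may be taken in the same family as $f$.

## 2. The order of magnitude

**Lemma 2.** *Let $f$ be irreducible and dependent, of degree $n\ge2$. Then*
$$\frac{a_na_1^2}{a_0}\qquad\text{and}\qquad\frac{a_0a_{n-1}^2}{a_n}$$
*are integers of absolute value at most $n^2M(f)^2$.*

The proof starts with Minkowski's diagonal dominance argument from the theory of units [7]. Similar arguments were applied to relations between conjugates by Mignotte [6] and Smyth [8].

*Proof.* Let $\|\cdot\|$ be an absolute value on the splitting field of $f$ that extends the usual or a $p$-adic absolute value of $\mathbb Q$. Put
$$x_i=\log\|\alpha_i\|,\qquad M=\|a_n\|\prod_i\max(1,\|\alpha_i\|).$$

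Fix $j$. The Galois group is transitive on the roots, so after conjugating a relation $\prod\alpha_i^{k_i}=1$ we may assume that $|k_j|=\max_i|k_i|>0$. From $\sum k_ix_i=0$ we get $|x_j|\le\sum_{i\ne j}|x_i|$. Therefore
$$2|x_j|\le\sum_i|x_i|=2\sum_i\max(0,x_i)-\sum_ix_i=\log\frac{M^2}{\|a_0a_n\|}.$$
That is,
$$\|a_0a_n\|\,\|\alpha_j\|^{\pm2}\le M^2\qquad\text{for every }j.$$

The two rational numbers in the statement are $a_0a_n(\sum_j\alpha_j^{-1})^2$ and $a_0a_n(\sum_j\alpha_j)^2$. In the archimedean case $M=M(f)$, and the triangle inequality bounds both numbers by $n^2M(f)^2$.

In the $p$-adic case $M=\max\|a_i\|\le1$ by Gauss's lemma, and the ultrametric inequality bounds both numbers by $1$. This holds for every $p$, so they are integers. ∎

### The upper bound for $I_n$ when $n\ge3$

Write a positive integer $u$ as $b^2c$ with $c$ squarefree, and put
$$\rho(u)=bc,\qquad w(u)=\frac1{\rho(u)\sqrt u}=\frac1{b^2c^{3/2}}.$$
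Then $\sum_uw(u)\le\zeta(2)\zeta(3/2)<\infty$. If $u\mid a^2$, then $\rho(u)\mid a$. So for $u\le H$, at most $3H/\rho(u)$ integers $a\in[-H,H]$ satisfy $u\mid a^2$.

Fix coprime positive integers $u,v\le H$. Consider the polynomials counted by $I_n$ that have $|a_0/a_n|=u/v$. Lemma 2 gives
$$u\mid a_1^2,\qquad v\mid a_{n-1}^2.$$
Thus $a_1$ takes $O(H/\rho(u))$ values. For the coefficients $a_0,a_{n-1},a_n$ we separate the two families.

- In the monic family, $v=1$ and $a_0=\pm u$. The size bound in Lemma 2 leaves $O(H/\sqrt u)$ values of $a_{n-1}$.
- In the general family, $(a_0,a_n)$ takes at most $4H/\max(u,v)\le4H/\sqrt{uv}$ values, and $a_{n-1}$ takes $O(H/\rho(v))$ values.

The other $n-3$ coefficients take $O(H^{n-3})$ values. So in both families
$$\#\{f\text{ counted by }I_n:\ |a_0/a_n|=u/v\}\ll w(u)w(v)H^d.\tag{1}$$
Summing over $u$ and $v$ gives $I_n\ll H^d$.

### The lower bound

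Let $n\ge2$ and fix an irreducible polynomial of degree $n$ over $\mathbb F_2$. Its constant term is $1$, so it has $\gg H^d$ lifts to the family with height at most $H$ and $a_0=a_n$. These lifts are irreducible. They are dependent because their roots have product $\pm1$. Hence $I_n\gg H^d$.

### Reducible polynomials

We use a classical count of products, which goes back to van der Waerden [9].

**Lemma 3.** *Let $0<a\le b$. Let $\mathcal A$ and $\mathcal B$ be sets of nonzero integer polynomials of degree at most $n$, having respectively $O(T^a)$ and $O(T^b)$ elements of height at most $T$. The number of products $gh$ of height at most $H$, with $g\in\mathcal A$ and $h\in\mathcal B$, is $O(H^b)$ if $a<b$ and $O(H^b\log H)$ if $a=b$.*

*Proof.* If $2^j\le\operatorname{ht}g<2^{j+1}$, then $\operatorname{ht}h\ll H/2^j$. So the number is $\ll\sum_{1\le2^j\ll H}2^{ja}(H/2^j)^b$. ∎

To count polynomials with a factor of degree $k\le n/2$, take $a=k+e$ and $b=n-k+e$. For $n\ge3$, this shows that $O(H^d)$ polynomials have a linear factor.

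Call a factor of degree between $2$ and $n-2$ a *middle factor*. The same count gives
$$\#\{f\text{ with a middle factor}\}\ll\begin{cases}H^{d-1}\log H&\text{if }n=4,\\ H^{d-1}&\text{if }n\ne4.\end{cases}\tag{2}$$
Thus $R_n\ll H^d$ for $n\ge3$. **This proves Theorem 1(a) for $n\ge3$.**

## 3. Two lemmas for the asymptotic formulas

Unless stated otherwise, counts refer to polynomials in the family with degree $n$ and height at most $H$.

Call $f$ *linked* if $f=\ell g$ with $\ell$ linear, where the root of $\ell$ is $\pm t^{\pm i}$ and the product of the roots of $g$ is $\pm t^{\pm j}$. Here $t>1$ is rational, $i,j\ge1$ are integers, and the signs are arbitrary.

**Lemma 4.** *There are $O(E)$ linked polynomials. In the general family with $n\ge3$, there are $O(H^{d-1})$.*

*Proof.* Take $\ell$ primitive with positive leading coefficient, so that $g\in\mathbb Z[X]$. Let $s\ge2$ be the numerator of $t$. Then $\operatorname{ht}\ell=s^i$ divides $a_0\neq0$ or $a_n$, so $s^i\le H$. Also $\operatorname{ht}g\ll H/s^i$. Given $t$ and $i$, there are thus $O(1)$ choices of $\ell$ and $O((H/s^i)^{n-2})$ choices of the $n-2$ inner coefficients of $g$.

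*General family.* Each $s$ arises from fewer than $s$ values of $t$. Given $t$ and $j$, the leading and constant coefficients of $g$ form a nonzero integer multiple of one of $O(1)$ vectors of maximum norm $s^j$. They therefore take $O(H/s^{i+j})$ values. The total is
$$\ll H^{n-1}\sum_{s=2}^Hs\sum_{i,j\ge1}s^{-(n-1)i-j}\ll H^{n-1}\sum_{s=2}^Hs^{1-n}.$$
This is $O(H\log H)$ for $n=2$ and $O(H^{d-1})$ for $n\ge3$.

*Monic family.* Integrality forces $t=s$, $\ell=X\pm s^i$ and $g(0)=\pm s^j$. The total is
$$\ll\sum_{s^{i+j}\le H}(H/s^i)^{n-2}.$$
For $n=2$, the terms with $i=j=1$ contribute $O(H^{1/2})$ and the others contribute $O(H^{1/3}\log^2H)$. For $n\ge3$ we use $j\le\log H/\log s$ to obtain
$$\ll H^{n-2}\log H\sum_{s=2}^H\frac1{s^{n-2}\log s}\ll E.\qquad∎$$

For odd $n$, the next lemma is due to Kurbatov and to Drmota and Skałba; see [4] and the account in [5]. We include a proof.

**Lemma 5.** *Let $f$ be irreducible and dependent, of prime degree $n$, with $a_0\ne\pm a_n$. If $n$ is odd, then $f=a_nX^n+a_0$. If $n=2$, then $a_1^2=ma_0a_2$ for an integer $m$ with $0\le m\le4$.*

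*Proof.* By Cauchy's theorem, the Galois group contains an $n$-cycle $\sigma$. Fix a root $\alpha$. The polynomials $\sum c_iT^i\in\mathbb Z[T]$ with $\prod\sigma^i(\alpha)^{c_i}=1$ form an ideal.

This ideal contains $T^n-1=(T-1)\Phi_n(T)$ and, since $f$ is dependent, a nonzero polynomial of degree less than $n$. Their greatest common divisor over $\mathbb Q$ is $1$, $T-1$ or $\Phi_n$. So the ideal contains a nonzero integer multiple of $\Phi_n$ or of $T-1$.

In the first case the product of the roots is a root of unity, contrary to $a_0\ne\pm a_n$. Hence $\sigma(\alpha)/\alpha$ is a root of unity, and so is every quotient of two roots.

If $n$ is odd, $f$ has a real root $\beta$. All roots have the same modulus, so $\beta^n=\pm a_0/a_n\in\mathbb Q$. As $f$ is irreducible, it is a binomial.

If $n=2$, put $\xi=\alpha_1/\alpha_2$. Then $a_1^2/(a_0a_2)=2+\xi+\xi^{-1}$ is a rational algebraic integer in $[0,4]$. ∎

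## 4. The asymptotic formulas

### Proof of Theorem 1(b)

For any $n\ge2$, there are $2^{d+1}H^d+O(H^{d-1})$ polynomials with $a_0=\pm a_n$. The irreducible ones are dependent. Each reducible one is of one of three kinds.

- It has a middle factor. These are bounded by (2).
- It has a root $\pm1$. Then $a_2,\dots,a_n$ determine $(a_0,a_1)$ up to four choices, giving $O(H^{d-1})$ polynomials.
- It has a rational root $r\ne\pm1$. This happens only in the general family. The other roots have product $\pm1/r$, so the polynomial is linked and Lemma 4 applies.

Hence
$$\#\{f\text{ irreducible}:a_0=\pm a_n\}=2^{d+1}H^d+\begin{cases}O(E)&\text{if }n\in\{2,4\},\\ O(H^{d-1})&\text{otherwise}.\end{cases}\tag{3}$$

If $n$ is an odd prime, Lemma 5 leaves only $O(H^{1+e})=O(H^{d-1})$ binomials. This proves the formula in that case.

For $n=2$ we go through the values of $m$ in Lemma 5.

*The case $m=0$.* There are $2^dH^d+O(H^{d-1})$ polynomials $a_2X^2+a_0$ with $a_0\notin\{0,\pm a_2\}$. Their roots have quotient $-1$, so all are dependent. The reducible ones are linked. This case therefore contributes $2^dH^d+O(E)$ to $I_2$.

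*The cases $1\le m\le4$.* In the monic family, $|a_1|\le2\sqrt H$ and $a_1$ determines $a_0$, giving $O(H^{1/2})$ polynomials. In the general family, $a_2=cx^2$ and $ma_0=cy^2$ for integers $c\ne0$ and $x,y\ge1$, and $a_1$ is determined up to sign. This gives $\ll\sum_{1\le|c|\le H}H/|c|\ll H\log H$ polynomials.

Adding these counts to (3) gives $I_2=3\cdot2^dH^d+O(E)$. ∎

### Proof of Theorem 1(c)

Every polynomial with a root $\pm1$ is reducible and dependent. The condition $f(1)=0$ determines $a_0=-(a_1+\dots+a_n)$. The other $d$ free coefficients then range over the integer points of $HP_d$, up to $O(H^{d-1})$ points accounting for the condition $a_n=1$ or $a_n\ne0$. This gives $V_dH^d+O(H^{d-1})$ polynomials.

The substitution $f(X)\mapsto(-1)^nf(-X)$ gives the same count for $f(-1)=0$. The two conditions together determine $a_0$ and $a_1$, so the overlap is $O(H^{d-1})$. This yields the main term $2V_dH^d$.

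It remains to show that only $O(E)$ reducible dependent polynomials have no root $\pm1$. By (2), we may assume that $f$ has no middle factor. Then $f=\ell g$, where $\ell$ is linear with root $r\ne\pm1$, and either $g$ is irreducible or $f$ is a product of three linear factors. There are three cases.

**Case 1: $g$ is irreducible and not dependent.** Any relation among the roots of $f$ must involve $r$. It must also involve a root of $g$, since $r$ is not a root of unity. So $r\ne0$, the roots $\beta_i$ of $g$ have product $N\in\mathbb Q^*$, and
$$r^k\prod\beta_i^{k_i}=1\qquad\text{with }k\ne0.$$
Multiplying all Galois conjugates of this relation gives
$$|r|^{k(n-1)}\,|N|^{\sum k_i}=1.$$
As $|r|\ne1$, unique factorization shows that $|r|$ and $|N|$ are nonzero integer powers of one rational number $t>1$. So $f$ is linked, and Lemma 4 gives $O(E)$ polynomials.

When $n=2$ this is the only case, because a linear $g$ is dependent only if its root is $\pm1$. So (c) holds for $n=2$. Together with (b), **this completes the proof of (a) in every degree.** From now on let $n\ge3$.

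**Case 2: $g$ is dependent for some choice of $\ell$.** By (a) in degree $n-1$, there are $O(T^{d-1})$ such $g$ of height at most $T$. Lemma 3 with $a=1+e\le b=d-1$ gives $O(H^{d-1}\log H)=O(E)$ polynomials.

**Case 3: $f=\ell_1\ell_2\ell_3$ with linear $\ell_i\in\mathbb Z[X]$, and no product of two of the factors is dependent.** The three roots are then distinct and nonzero, and they satisfy a relation in which all three exponents are nonzero.

The product of the six coefficients of the $\ell_i$ is $a_0a_3$. If a prime $p$ divided it exactly once, exactly one root would have nonzero $p$-adic valuation, contradicting the relation. So $|a_0a_3|$ is a squarefull integer not exceeding $H^{1+e}$, and it takes $O(H^{(1+e)/2})$ values.

All six coefficients divide $a_0a_3$. By the divisor bound, each value therefore arises from $O(H^{1/2})$ polynomials. The total is $O(H^{1+e})=O(E)$.

This completes the proof of Theorem 1. ∎

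## 5. A complement: an asymptotic formula in every degree

This section is not needed for Theorem 1. It uses Hilbert's irreducibility theorem in its density form (see [3]):

> If a separable polynomial $F\in\mathbb Z[t_1,\dots,t_d][X]$ has Galois group $G$ over $\mathbb Q(t_1,\dots,t_d)$, then all but $o(H^d)$ of its specializations at integer points of $[-H,H]^d$ have Galois group $G$.

The monic case of the next result would also follow from the strong form of van der Waerden's conjecture (see [1]). Because the bound (1) is summable, Hilbert's theorem is enough.

**Corollary 6.** *For every $n\ge3$, in both families, as $H\to\infty$,*
$$I_n\sim2^{d+1}H^d\qquad\text{and}\qquad D_n\sim(2^{d+1}+2V_d)H^d.$$

*Proof.* By Theorem 1, it suffices to treat $I_n$ for $n\ge4$. By (3), (1) and dominated convergence, it is enough to show that each fixed ratio $a_0/a_n=\lambda\notin\{0,\pm1\}$ contributes $o(H^d)$.

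Write $\lambda=u/v$ in lowest terms. The polynomials with this ratio are the specializations of
$$F=z(vX^n+u)+a_{n-1}X^{n-1}+\dots+a_1X,$$
where $z=v=1$ in the monic family. There are $d$ parameters.

The Galois group of $F$ is $S_n$. To see this, take indeterminates $y_1,\dots,y_{n-1}$ and define $y_n$ by $y_1\cdots y_n=(-1)^n\lambda$. The $n-1$ inner coefficients of $\prod(X-y_i)$ are algebraically independent, by transcendence degree. Every permutation of $y_1,\dots,y_n$ defines a field automorphism fixing them. Adjoining an independent scale factor $z$ does not change the group.

By Hilbert's theorem, it remains to show that a specialization with group $S_n$ is not dependent. Suppose that $\prod\alpha_i^{k_i}=1$ is a nontrivial relation. Since $\lambda\ne\pm1$, we have $k_i\ne k_j$ for some $i,j$.

Dividing the relation by its image under the transposition $(i\,j)$ shows that $\alpha_i/\alpha_j$ is a root of unity. This quotient lies in an abelian extension of $\mathbb Q$, so it is fixed by the commutator subgroup $A_n$. But a $3$-cycle that moves $i$ and fixes $j$ changes it, a contradiction. ∎

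## References

1. T. C. Anderson, S. Chow, R. Dietmann, D. Hokken, P. Koymans and R. J. Lemke Oliver, *The strong form of Van der Waerden's conjecture via twisted Chowla*, preprint, 2026.
2. M. Bhargava, *Galois groups of random integer polynomials and van der Waerden's Conjecture*, Ann. of Math. (2) **201** (2025), 339–377; arXiv:2111.06507.
3. S. D. Cohen, *The distribution of Galois groups and Hilbert's irreducibility theorem*, Proc. London Math. Soc. (3) **43** (1981), 227–250.
4. M. Drmota and M. Skałba, *On multiplicative and linear independence of polynomial roots*, Contributions to General Algebra **7** (1991), 127–135.
5. A. Dubickas and M. Sha, *On the number of integer polynomials with multiplicatively dependent roots*, Acta Math. Hungar. **154** (2018), 402–428; arXiv:1707.04965.
6. M. Mignotte, *Sur les conjugués des nombres de Pisot*, C. R. Acad. Sci. Paris Sér. I Math. **298** (1984), 21.
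7. H. Minkowski, *Zur Theorie der Einheiten in den algebraischen Zahlkörpern*, Nachr. Ges. Wiss. Göttingen (1900), 90–93.
8. C. J. Smyth, *Additive and multiplicative relations connecting conjugate algebraic numbers*, J. Number Theory **23** (1986), 243–254.
9. B. L. van der Waerden, *Die Seltenheit der reduziblen Gleichungen und der Gleichungen mit Affekt*, Monatsh. Math. Phys. **43** (1936), 133–147.
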